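\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{algo}[equation]{Algorithm}
\newtheorem{example}[equation]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\proj}{\mathbb P}
\newcommand{\an}{\mathrm{an}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\chara}{char}

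\title[Models of arbitrary covers of the line]{Minimal regular normal crossings models of arbitrary covers of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete discretely valued field with perfect residue field $k$, and let $X\to\proj^1_K$ be a finite separable cover of positive genus. We describe the minimal regular normal crossings model of $X$ by an explicit set of extensions of Mac Lane valuations, with no restriction on the degree, the monodromy group or $\chara k$. For a Galois cover, the model is the normalization of an explicit model of $\proj^1_K$. Obus and Srinivasan proved this for cyclic covers of degree prime to $\chara k$. In the wild case the branch locus has to be enlarged by key polynomials. We bound the depth of this process, and show that in general no polynomial formula can replace it.
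\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $K$ be complete for a discrete valuation $v_K$, with valuation ring $\mc O_K$ and perfect residue field $k$ of characteristic $p\ge0$. A smooth projective geometrically connected curve $X/K$ of genus $g\ge1$ has a minimal regular normal crossings model $\mc X_{\min}$. Tamagawa numbers and local heights are computed on such a model, so one would like to write it down directly from an equation of $X$. Obus and Srinivasan \cite[Theorem~1.1]{OS} did this when $X$ is a $\Z/d$-cover of $\proj^1_K$ and $p\nmid d$. We remove both hypotheses.

\begin{theorem}\label{Tmain}(See Theorem~\ref{Tfinal})
Let $\nu\colon X\to\proj^1_K$ be any finite separable morphism. The components of the special fiber of $\mc X_{\min}$ correspond to an explicit set of extensions to $K(X)$ of Mac Lane valuations, constructed by Algorithm~\ref{Amain}. If $\nu$ is Galois, with any group, then $\mc X_{\min}$ is the normalization in $K(X)$ of an explicit normal model of $\proj^1_K$.
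\end{theorem}

Every curve admits such a morphism. In particular, the theorem applies to superelliptic curves with $p\mid d$, such as hyperelliptic curves over $2$-adic fields. The construction also gives the dual graph, the multiplicities and the genera.

\subsection{Explicit models via Mac Lane valuations}
Write $K(X)=K(t)[z]/(F)$, and let $d=\deg\nu$. A normal model is determined by the valuations attached to its components. Mac Lane's notation describes these valuations on $K(t)$, and Mac Lane's algorithm, applied to $F$, describes their extensions to $K(X)$. Our construction uses that algorithm, closed formulas in its output, and continued fractions. It performs no blow-ups and does not pass through a semistable model. For a Galois cover, one formula decides whether a given Mac Lane valuation lies under a principal component (Lemma~\ref{Lgalois}). For other covers, we also have to match the sheets over an interval (Remark~\ref{Rsheets}).

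In \cite{OS} the valuations are found in one pass, starting from the tree spanned by the branch points. For wild covers this tree is too small, and we enlarge it by adjoining key polynomials. One adjunction may lead to another, and we call the length of such a succession its \emph{depth}. In this respect our description is less direct than that of \cite{OS}. The next theorem measures the difference.

\begin{theorem}\label{Tdepth}(See Propositions~\ref{Pdepth}, \ref{Ptame} and~\ref{Pnopoly})
\begin{enumerate}[\upshape(i)]
\item If the Galois closure of $\nu$ has degree prime to $p$, the construction involves no iteration.
\item If $\chara K=0<p$ and $\nu$ has $b$ geometric branch points, the depth is less than $2+6db\,(1+v_K(p)\log_pd)$, whatever the coefficients of $F$.
\item Suppose $\chara K=0$ and $v_K(p)\ge2$, and let $n\ge2p$. There is no nonzero polynomial $\mc L$ in $t$ and the coefficients of a degree $n$ polynomial $f$ such that, for all $f$ with $\mc L(f,t)\neq0$, the tree spanned by $\infty$ and the roots of $\mc L(f,t)$ contains the images of the principal components of $z^p=f$.
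\end{enumerate}
\end{theorem}

We do not know whether (iii) holds when $v_K(p)=1$, and we make no claim about running time.

\subsection{A summary of Algorithm~\ref{Amain} and its proof}
To a valuation $w$ of $K(X)$ one attaches the weight $\wt(w)$ of $dt$, a normalized order of vanishing. The slopes of $\wt$ detect whether a point of a normal model is regular, or is resolved by a chain (Proposition~\ref{Pcriterion}). We express $\wt(w)$ and all its slopes through the key polynomials of $w$, including when the residue extension is inseparable (Proposition~\ref{Pformula}). Along a family of augmented valuations, the sum of the weights upstairs is a convex function, which we use as one uses a Newton polygon. The algorithm moves away from the branch points in those directions where the weight fails to increase. This finds all the principal components. The remaining components lie on links and tails, and are given by continued fractions. No component has to be contracted afterwards.

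\subsection{Relationship with earlier work}
Describing models by Mac Lane valuations goes back to R\"uth \cite{Ruth}. The use of shortest $N$-paths comes from \cite{OW}, and the use of trees, links and tails from \cite{KW} and \cite{OS}. Muselli \cite{Mus} treats all hyperelliptic curves when $p\ne2$. Dokchitser \cite{Dok} treats $\Delta_v$-regular curves for any $p$. For hyperelliptic curves of even genus and any $p$, Liu \cite{Liu26} extracts information on the regular model from minimal Weierstrass models. For a general curve the existing method is repeated blowing up and normalization; see \cite{FW}.

The weight function is due to Musta\c t\u a and Nicaise \cite{MN}, and Lemma~\ref{Lweight} is essentially \cite[Theorem~3.2.3]{BN}. The difference between the weights upstairs and downstairs is the different function. It was studied over algebraically closed fields in \cite{CTT}, and over discretely valued fields by Waeterschoot \cite{Wae1,Wae2}. Waeterschoot's work is the closest to ours. It contains a Riemann--Hurwitz formula for skeleta, the slopes of the different in the residually separable case, and the theorem that a graph containing a skeleton is a skeleton exactly when it has the right Euler characteristic \cite[Theorem~1.4]{Wae2}. Proposition~\ref{Pcriterion} is a local relative of that theorem, proved by a count that is standard for log canonical surface pairs \cite[Chapter~3]{Kol}. For local fields, Nart \cite{Nart} computes the different from key polynomials. The bound in Theorem~\ref{Tdepth}(ii) is in the spirit of Faber's tubular neighborhoods \cite{Fab}. Theorem~\ref{Tdepth}(iii) contrasts with the situation for stable models, where Lehr and Matignon \cite{LM} do find such a polynomial for $\Z/p$-covers with equidistant branch locus.

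\subsection{Outline of the paper}
We recall slopes and weights in \S\ref{Sprelim} and prove the regularity criterion in \S\ref{Scriterion}. Weights are computed from Mac Lane data in \S\ref{Smaclane}. Links and tails are described in \S\ref{Slinks}, and the main construction is in \S\ref{Sconstruction}. In \S\ref{Sspecial} we specialize to tame covers and to covers of degree $p$. Examples are in \S\ref{Sexamples}.

\section*{Notation and conventions}
The formation of $\mc X_{\min}$ commutes with passage to the completed maximal unramified extension of $K$. So, as in \cite{OS}, we assume that $k$ is algebraically closed. We fix a uniformizer $\pi$, with $v_K(\pi)=1$.

Models are proper, flat and normal. An \emph{nc model} is a regular model whose reduced special fiber has at worst nodes. A \emph{resolution} is always an nc model. Every nc model dominates $\mc X_{\min}$. Contracting a $(-1)$-curve that meets the rest of the fiber in at most two points preserves the nc property (cf.\ \cite[\S9.3.4]{Liu}).

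A \emph{valuation} of $K(X)$ is a discrete valuation $w$ extending $v_K$ whose residue field is the function field of a smooth projective curve $C_w/k$. We write $g_w$ for the genus of $C_w$, and $(1/m_w)\Z$ for the value group. Thus $m_w$ is the multiplicity of the corresponding component.

\section{Preliminaries on normal and regular models}\label{Sprelim}
In \S\S\ref{Sprelim}--\ref{Scriterion}, the curve $X$ may have genus zero.

\subsection{Directions and slopes}
We use the following standard facts; see \cite[Corollary~3.18]{Ruth} and \cite[\S2]{BN}. Each finite nonempty set $W$ of valuations is the set of components of a unique model, the \emph{$W$-model}. Valuations are points of the Berkovich curve $X^{\an}$, and the directions at $w$ are the closed points $\xi$ of $C_w$. The connected components of $X^{\an}\setminus W$ are the formal fibers $U_x$ of the closed points $x$ of the $W$-model. The branches of the special fiber at $x$ are the directions pointing into $U_x$. If two models have a formal fiber in common, they have the same local ring there. We write $U_\xi$ for the component of $X^{\an}\setminus\{w\}$ into which $\xi$ points.

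The dual graph of an nc model embeds in $X^{\an}$ as its \emph{skeleton}. An edge joining components of multiplicities $m,m'$ has length $1/(mm')$, and blow-ups preserve this metric.

For $f\in K(X)^\times$, the slope of $w\mapsto w(f)$ in the direction $\xi$ is
\[
\partial_\xi f=\ord_\xi\overline{f^{m_w}\pi^{-m_ww(f)}}\in\Z .
\]
In particular $\sum_\xi\partial_\xi f=0$. If $\xi$ is the point where the $w$- and $w'$-components of an nc model cross, then writing $\pi$ in terms of their local equations gives
\begin{equation}\label{Eslope}
\partial_\xi f\equiv-m_ww(f)\,m_{w'}\pmod{m_w}.
\end{equation}
The slopes $\partial_\xi f$ form the group $N_\xi\Z$, where $N_\xi=\gcd(m_w,m_{w'})$. This group is generated by the slopes of a uniformizer of $w$ and of a lift of a local parameter at $\xi$.

\subsection{Weights and residues}
Let $\eta\ne0$ be a rational differential on $X$. Let $\ord_w\eta$ be its order along the $w$-component, as a section of the relative canonical sheaf. Put
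\[
\wt_\eta(w)=\frac{1+\ord_w\eta}{m_w}-1 .
\]
Then $\wt_{f\eta}(w)=\wt_\eta(w)+w(f)$. If $\wt_\eta(w)=0$, then $\eta/\pi$ has a simple pole along the $w$-component. Its Poincar\'e residue is a nonzero differential $\Res_w\eta$ on $C_w$. On an nc model, $\wt_\eta$ is affine on each edge whose crossing point avoids the closure of $\divi\eta$ \cite[Theorem~3.2.3]{BN}.

\begin{lemma}\label{Lweight}\hfill
\begin{enumerate}[\upshape(i)]
\item If $\wt_\eta(w)=0$, then $\partial_\xi\wt_\eta=m_w(1+\ord_\xi\Res_w\eta)$.
\item We have $\sum_\xi(\partial_\xi\wt_\eta-m_w)=m_w(2g_w-2)$, and almost all terms vanish.
\item If $\xi$ is a smooth point of the reduced special fiber of an nc model, then $\partial_\xi\wt_\eta=m_w+\deg(\divi\eta|_{U_\xi})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an nc model on which another component $w'$ passes through $\xi$ and the closure of $\divi\eta$ does not. The order of $\eta/\pi$ along $w'$ is $m_{w'}\wt_\eta(w')-1$. This is also the order of the residue at $\xi$, which gives (i). For (ii), multiply $\eta$ by a function to make its weight zero, and take the degree of the residue. For (iii), do this with a power of a local equation of the component, which has slope zero at $\xi$. The order of the residue is then the local intersection number of the component with the closure of $\divi\eta$, namely $\deg(\divi\eta|_{U_\xi})/m_w$.
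\end{proof}

\section{A numerical criterion for regularity}\label{Scriterion}
For a closed point $x$ of a model, define
\begin{equation}\label{Echi}
\chi(x)=\sum_{\xi\text{ a branch at }x}\partial_\xi\wt_\eta-\deg(\divi\eta|_{U_x}).
\end{equation}

\begin{lemma}\label{Leuler}
On any resolution with at least one exceptional curve over $x$,
\[
\chi(x)=\sum_{E\text{ over }x}m_E(2-2g_E-\val E),
\]
where $\val E$ is the valence of $E$ in the dual graph. In particular, $\chi(x)$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
Blow-ups do not change the right side, so we may assume that the closure of $\divi\eta$ avoids the crossing points. Sum Lemma~\ref{Lweight}(ii) over all $E$, using (iii) at the smooth points. The two slopes on an edge joining exceptional curves cancel, and the remaining edges give the sum in \eqref{Echi}.
\end{proof}

Comparing $\eta$ with $f\eta$ gives the familiar formula
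\begin{equation}\label{EPL}
\sum_{\xi\text{ a branch at }x}\partial_\xi f=\deg(\divi f|_{U_x}).
\end{equation}

\begin{prop}\label{Pcriterion}
Let $x$ be a closed point of a model, with $s$ branches.
\begin{enumerate}[\upshape(i)]
\item We have $\chi(x)>0$ if and only if $s=1$ and $x$ is resolved by a chain of smooth rational curves, one end of which meets the branch. If this branch is the direction $\xi$ at $w$, then $\chi(x)=N_\xi$. Furthermore, $\chi(x)=m_w$ if and only if $x$ is regular and is smooth on the reduced special fiber.
\item If $s\ge2$, then $\chi(x)=0$ if and only if $s=2$ and $x$ is resolved by a chain of smooth rational curves joining the two branches.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{Leuler}, a chain as in (ii) has $\chi=0$. For a chain as in (i), $\chi$ is the multiplicity of its free end. This equals the gcd of any two consecutive multiplicities, which is $N_\xi$. If $x$ is regular with normal crossings, one blow-up gives such a chain, with $\chi(x)=m_w$ when $s=1$.

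Otherwise take the minimal resolution. A \emph{twig} is a maximal chain $E_1,\dots,E_l$ of rational exceptional curves in which $E_1$ has valence one and the others have valence two. By minimality $E_i^2\le-2$. Let $m_i$ be the multiplicity of $E_i$, let $m_0=0$, and let $m_{l+1}$ be the multiplicity of the component to which the twig is attached. The relations $m_{i-1}+m_{i+1}=-E_i^2\,m_i$ show that $m_1<\dots<m_{l+1}$ are multiples of $m_1$. Write $m_{l+1}=rm_1$, so $r\ge2$.

If a twig is attached to a branch, then it is the whole exceptional locus. We are then in case (i), with $\chi(x)=m_w/r<m_w$.

Suppose no twig is attached to a branch. For an exceptional curve $E$ not in a twig, let $r_1,r_2,\dots$ be the ratios of the twigs attached to $E$. Let $b_E\ge1$ be the number of other edges at $E$, and put
\begin{equation}\label{Eeps}
\epsilon(E)=2g_E-2+b_E+\sum_j(1-1/r_j).
\end{equation}
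Then $\chi(x)=-\sum m_E\,\epsilon(E)$. If $g_E=0$ and $b_E=1$, then $E$ carries at least two twigs, since it is not in one. Hence $\epsilon(E)\ge1/6$, with two exceptions in which $\epsilon(E)=0$. In both, $E$ is rational. Either $b_E=2$ and there are no twigs, or $b_E=1$ and there are two twigs of ratio $2$. In the latter case we call $E$ a \emph{fork}.

Thus $\chi(x)\le0$. If $\chi(x)=0$, removing the twigs leaves a connected graph with all valences at most two. If $s\ge2$, this graph is a chain with a branch at each end. So $s=2$, and there are no forks and no twigs.
\end{proof}

\begin{defn}
For a direction $\xi$ at $w$, put $\chi(\xi)=\chi(x)$, where $x$ is the point of the $\{w\}$-model with $U_x=U_\xi$. We call $\xi$ a \emph{tail direction} if $\chi(\xi)>0$. It is \emph{regular} if $\chi(\xi)=m_w$, and \emph{singular} otherwise. The valuation $w$ is \emph{principal} if $g_w>0$ or if it has at least three singular directions.
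\end{defn}

\begin{lemma}\label{Lblowup}
Let $\Sigma$ be the skeleton of an nc model, and $w$ a valuation.
\begin{enumerate}[\upshape(i)]
\item If $w\in\Sigma$, the directions at $w$ not along $\Sigma$ are regular, and $g_w=0$ unless $w$ is a vertex.
\item If $w\notin\Sigma$, then $g_w=0$. The directions not pointing toward $\Sigma$ are tail directions, and at most one of them is singular.
\end{enumerate}
In particular, if $\xi$ is a tail direction, then $U_\xi$ contains no cycle and no principal valuation.
\end{lemma}

\begin{proof}
Blow up the center of $w$ repeatedly until $w$ appears. In case (i) only crossing points are blown up, and the claim is clear. In case (ii), from some step on the newest exceptional curve lies off $\Sigma$. From that step on, it has one neighbor on the side of $\Sigma$ and at most one other neighbor, which begins a chain with a free end. Indeed, this holds at the first such step and is preserved by blowing up any point of the newest curve. Now apply Proposition~\ref{Pcriterion}(i). For the last statement, use an nc model that resolves $U_\xi$ by a chain.
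\end{proof}

\section{Weights of Mac Lane valuations and their extensions}\label{Smaclane}
From now on $\wt=\wt_{dt}$, both on $\proj^1_K$ and on $X$.

\subsection{Valuations on $K(t)$}
We recall some facts from \cite{ML1}, \cite{FGMN} and \cite[Chapter~4]{Ruth}; see also \cite[\S\S3--4]{OS}. Every valuation of $K(t)$ has the form
\[
v=[v_1(\phi_1)=\lambda_1,\dots,v_n(\phi_n)=\lambda_n].
\]
The $\phi_i$ are monic polynomials of strictly increasing degrees, each dividing the next, with $\deg\phi_1=1$. The value of a polynomial is the least value of a term in its expansion in the $\phi_i$. We allow $\lambda_1<0$. The $v_i$ are the \emph{predecessors} of $v$, and $v_i(\phi_{i+1})=\lambda_i\deg\phi_{i+1}/\deg\phi_i$. As is customary, we write $e_v$ for $m_v$.

The direction at $v$ pointing to $\infty$ is called \emph{upward}. Every other direction $\zeta$ is \emph{downward}, and is the class $[\phi]$ of a key polynomial $\phi$ over $v$. The augmentations $[v,\phi=\lambda]$, for $\lambda\ge v(\phi)$, form the path from $v$ to the zero of $\phi$. The integer $\deg\phi$ divides their multiplicities, and it divides the degree of every closed point of $U_\zeta$. We have $\deg\phi=e_v$ unless $\zeta=[\phi_n]$. The residue field of $v$ is $k(u)$, where $u$ has its zero at $[\phi_n]$ and its pole at the upward direction. Put
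\[
\Phi_v=\prod_{i<n}\phi_i^{\deg\phi_{i+1}/\deg\phi_i-1},\qquad \eta_v=\frac{\Phi_v}{\phi_n}\,dt .
\]

\begin{lemma}\label{Lline}
For a key polynomial $\phi$ over $v$, we have $\partial_{[\phi]}\wt=\deg\phi$ and
\[
\wt([v,\phi=\lambda])=\wt(v)+\lambda-v(\phi).
\]
The form $\eta_v$ has weight zero at $v$, and its residue is a constant multiple of $du/u$.
\end{lemma}

\begin{proof}
After rescaling $t$, we may assume that $v$ lies strictly below the Gauss valuation, which is the skeleton of $\proj^1_{\mc O_K}$. By Lemma~\ref{Lblowup}, $\zeta=[\phi]$ is a tail direction. So $\partial_\zeta\wt=\chi(\zeta)=N_\zeta$, and this is $\deg\phi$ by \eqref{EPL}. Since $\phi$ has the same slope, the second formula follows.

A valuation $[v_1(\phi_1)=\lambda_1]$ with $\lambda_1\in\Z$ has weight $\lambda_1$. By induction, $\wt(v)=v(\phi_n/\Phi_v)$. The zeros of $\Phi_v$ have degree less than $\deg\phi_n$, so they lie in the upward direction. Hence $\wt_{\eta_v}$ has slope $0$ at $[\phi_n]$ and slope $e_v$ at the other downward directions. Lemma~\ref{Lweight}(i) now determines the residue.
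\end{proof}

\subsection{Valuations on $K(X)$}
Write $K(X)=K(t)[z]/(F)$ with $F$ monic. Let $w$ extend $v$, and let $L/E$ be the extension of completions, of degree $d_w$. For a direction $\xi$ at $w$ above $\zeta$, let $d_\xi$ be $m_w/e_v$ times the ramification index of $C_w\to C_v$ at $\xi$. Then $\partial_\xi q=d_\xi\,\partial_\zeta q$ for $q\in K(t)^\times$, and the $d_\xi$ at $w$ above $\zeta$ add up to $d_w$.

Let $F_w\in E[z]$ be the factor of $F$ belonging to $w$. Mac Lane's algorithm \cite{ML2}, \cite{FGMN} approximates $F_w$ to any precision and computes $k(C_w)$. It also gives monic key polynomials $\psi_1,\dots,\psi_r\in K(t)[z]$ with the following property, where $\psi_{r+1}=F_w$. The monomials $\prod_{j\le r}\psi_j^{a_j}$ with $0\le a_j<\deg\psi_{j+1}/\deg\psi_j$ form an $E$-basis of $L$, and $w$ of a linear combination is the least value of a term. Let $\Psi_w$ be the monomial with all exponents maximal. It is the only one of degree $d_w-1$. Put
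\[
\theta_w=\frac{\Psi_w(z)}{F_w'(z)},\qquad \Theta_w=\frac{\phi_n}{\Phi_v\,\theta_w}.
\]
Values and slopes make sense on $L^\times$, since they depend only on leading terms.

For $b\in L$ with $w(b)\ge0$, the coefficient of $\Psi_w$ in the expansion of $b\Psi_w$ is integral. Its residue defines a $k(u)$-linear map $\ell_w\colon k(C_w)\to k(u)$ with $\ell_w(1)=1$. Since $k$ is perfect, $k(C_w)=k(u)(y)$ for some $y$. Let $R(u,y)$ be the minimal polynomial of $y$, and $j$ its degree. There is a unique $c_w\in k(C_w)$ such that $\ell_w(b)$ is the coefficient of $y^{j-1}$ in $c_wb$ for all $b$. Put
\[
\omega_w=\frac{c_w}{u}\cdot\frac{du}{R_y},
\]
where $du/R_y$ means $-dy/R_u$ if $R_y=0$.

\begin{prop}\label{Pformula}
For every direction $\xi$ at $w$,
\[
\wt(w)=w(\Theta_w),\qquad \partial_\xi\wt=\partial_\xi\Theta_w+m_w(1+\ord_\xi\omega_w).
\]
The number $\delta(w):=\wt(w)-\wt(v)$ equals $-w(\theta_w)$, and $0\le\delta(w)\le v_K(d_w)$.
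\end{prop}

\begin{proof}
By Euler's formula, $\Tr_{L/E}(b/F_w'(z))$ is the coefficient of $z^{d_w-1}$ in $b$, which is the coefficient of $\Psi_w$. Therefore
\begin{equation}\label{Etrace}
\Tr\theta_w=1,\qquad v(\Tr(\theta_wb))\ge w(b)\quad(b\in L),
\end{equation}
and $b\mapsto\Tr(\theta_wb)$ reduces to $\ell_w$.

Let $\mc O_E\subset\mc O_L$ be the valuation rings. Let $\omega_E,\omega_L$ be the completed stalks of the relative canonical sheaves. We use two consequences of the transitivity of traces in Grothendieck duality \cite{Con}. First, $\omega_L=\{\eta:\Tr(\mc O_L\eta)\subset\omega_E\}$. Second, under Poincar\'e residues, the induced map
\[
\mf m_L^{-1}\omega_L/\omega_L\to\mf m_E^{-1}\omega_E/\omega_E
\]
is, up to sign, the duality trace $\tr$ of the finite morphism $C_w\to C_v$. Whether or not this morphism is separable, $\tr(b\,du/R_y)$ is $du$ times the coefficient of $y^{j-1}$ in $b$, up to a fixed sign \cite[\S16]{Kunz}.

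By Lemma~\ref{Lline}, $\omega_E=\mf m_E\,\eta_v/\pi$. By \eqref{Etrace}, $\Tr(\theta_wb\,\mc O_L)\subset\mf m_E$ if and only if $w(b)>0$. So $\omega_L=\mf m_L\,\theta_w\eta_v/\pi$, which says that $\theta_w\eta_v$ has weight zero at $w$. Its residue $\omega$ satisfies $\tr(b\omega)=\ell_w(b)\,du/u$ for all $b$, up to a constant independent of $b$. Hence $\omega$ is a constant multiple of $\omega_w$. Since $dt=\Theta_w\cdot\theta_w\eta_v$, both formulas follow from Lemma~\ref{Lweight}(i).

Finally, $\delta(w)=-w(\theta_w)$ by Lemma~\ref{Lline}. This is nonnegative because $\Tr\theta_w=1$. Taking $b=1/\theta_w$ in \eqref{Etrace} gives the upper bound.
\end{proof}

\subsection{Trees and corners}\label{Strees}
Let $B$ be a finite nonempty set of monic irreducible polynomials whose zeros include the finite branch points of $\nu$. Let $T=T(B)$ be the union of the open paths from $\infty$ to these zeros, and put $\Gamma=\nu^{-1}(T)$.

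Let $q$ be the product of the members of $B$. Then $T$ is the locus where $v\mapsto v(q)$ is not locally constant. Since $\nu$ is open, $\Gamma$ is the corresponding locus on $X$. Take an nc model on which the closure of $\divi q$ and the special fiber together have normal crossings. Then $\Gamma$ is a union of edges of its skeleton and of \emph{legs}, that is, infinite paths to closed points. So $\Gamma$ is a finite graph, on which $\nu$ and $\wt$ are piecewise affine with rational break points.

The branching points of $T$ and the predecessors of its valuations cut $T$ into finitely many segments. (If there are no such points, cut anywhere.) A segment consists of valuations $v_\lambda$ with a common last key polynomial $\phi$, where $\lambda=v_\lambda(\phi)$. On it, define
\[
\Lambda(\lambda)=\sum_{w\mid v_\lambda}d_w\wt(w).
\]

\begin{prop}\label{Pconvex}
The function $\Lambda$ is convex and piecewise affine, with finitely many corners. Its right derivative is $(\deg\phi)^{-1}\sum\partial_\xi\wt$, summed over all directions $\xi$ above $[\phi]$. If $v_\lambda$ is interior to the segment and is not a corner, then each $w\mid v_\lambda$ has $g_w=0$ and exactly two directions along $\Gamma$. Its other directions are regular.
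\end{prop}

\begin{proof}
Each $\xi$ above $[\phi]$ begins a lift of the segment, of local degree $d_\xi$. Arc length $s$ on this lift satisfies
\begin{equation}\label{Edilation}
d\lambda=d_\xi\deg\phi\;ds .
\end{equation}
The same holds in the upward direction, up to sign. This gives continuity and the one-sided derivatives.

Take rational $\lambda<\lambda'$, and let $x$ range over the points above the crossing point of the $\{v_\lambda,v_{\lambda'}\}$-model. Each $x$ has a branch above each of the two components, so $\chi(x)\le0$ by Proposition~\ref{Pcriterion}. The form $dt$ has no zero or pole in $U_x$. Hence
\[
\deg\phi\cdot\bigl(\Lambda'(\lambda^+)-\Lambda'(\lambda'^-)\bigr)=\sum_x\chi(x)\le0,
\]
which proves convexity. If $\Lambda$ is affine on $[\lambda,\lambda']$, every $x$ is resolved by a chain joining two branches. In $U_x$ the function $w(\phi)$ is locally constant off this chain, so $\Gamma\cap U_x$ is the chain. Lemma~\ref{Lblowup}(i) finishes the proof.
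\end{proof}

The \emph{vertices} of $T$ are the cutting points together with the corners. The vertices of $\Gamma$ are the valuations above them. If $\xi$ points to the end $Q$ of a leg and lies beyond the last vertex, then Lemma~\ref{Lweight}(iii) gives
\begin{equation}\label{Eleg}
N_\xi=\deg Q,\qquad \partial_\xi\wt=(1+\ord_Qdt)\deg Q .
\end{equation}

\begin{remark}\label{Rcorners}
The corners are found from finitely many uses of Proposition~\ref{Pformula}. On a bounded interval, compare the tangent lines at the two ends. If they coincide, there is no corner. If not, evaluate $\Lambda$ at the abscissa where they meet. Either this is the only corner, or it splits the interval into two with strictly smaller ranges of slopes. The slopes lie in $(\deg\phi)^{-1}\Z$, so the process stops. On an unbounded segment, first move out until the slope reaches its limit, which is known from \eqref{Eleg}.
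\end{remark}

\begin{remark}\label{Rsheets}
Let $[v,v']$ be a part of a segment with no vertex in its interior. Its lifts are disjoint open intervals, one for each direction above $[\phi]$ at $v$. They can be labeled as follows. Let $S$ be the ring of $b\in K(X)$ that are integral over $K[t,\phi^{-1}]$ and have $w(b)\ge0$ for all $w$ above $v$ or $v'$. Its spectrum is an affine neighborhood of the points above the crossing point of the $\{v,v'\}$-model. So some $b\in S$ takes distinct values at these points. One finds $b$ by linear algebra over $\mc O_K$, in spaces of increasing degree, stopping when $\bar b$ separates the directions above $[\phi]$. The value of $\bar b$ then identifies each lift and the directions at its two ends. This gives the incidence relations of $\Gamma$. It is not needed for Galois covers.
\end{remark}

\section{Links and tails}\label{Slinks}
From now on $g\ge1$. Let $\Sigma_{\min}$ be the skeleton of $\mc X_{\min}$.

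\begin{prop}\label{Pskeleton}
All principal valuations are vertices of $\Sigma_{\min}$. At a valuation of $\Sigma_{\min}$, the singular directions are exactly the directions along $\Sigma_{\min}$. If there is no principal valuation, then $\Sigma_{\min}$ is a cycle.
\end{prop}

\begin{proof}
By Lemma~\ref{Lblowup}, principal valuations are vertices and singular directions at points of $\Sigma_{\min}$ lie along it. Suppose that a direction $\xi$ along $\Sigma_{\min}$ at $w$ is regular. Blow up crossing points until $w$ appears, and contract all components lying in $U_\xi$. The result is an nc model, so it dominates $\mc X_{\min}$. Thus $U_\xi$ contains no vertex of $\Sigma_{\min}$. The edge beginning with $\xi$ must then return to $w$. This gives the point two branches, a contradiction.

Without principal valuations, all components are rational and have valence at most two. Since $0\le2g-2=\sum m_E(\val E-2)$, all valences equal two.
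\end{proof}

So a singular direction $\xi$ at a principal valuation begins a \emph{chain} in $\Sigma_{\min}$. At each non-principal point, the chain continues in the other singular direction, if there is one. If it ends at a principal valuation, it is a \emph{link}. Otherwise it is a \emph{tail}, and this happens exactly when $\xi$ is a tail direction.

A \emph{$1$-path} is a sequence of reduced fractions $a_0/q_0<\dots<a_l/q_l$ with $a_{i+1}q_i-a_iq_{i+1}=1$. It is \emph{shortest} if no proper subsequence with the same ends is a $1$-path. Two rational numbers are joined by a unique shortest $1$-path, given by continued fractions \cite[Appendix~A]{OW}.

\begin{prop}\label{Plinks}
Let $\xi$ be a direction along $\Sigma_{\min}$ at $w$. Put $N=N_\xi$, choose $f$ with $\partial_\xi f=N$, and let $\tau_0=Nw(f)$. Give the point at distance $s$ along the chain or cycle beginning with $\xi$ the coordinate $\tau=\tau_0+N^2s$. Then its multiplicity is $N$ times the denominator of $\tau$.
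\begin{enumerate}[\upshape(i)]
\item If $w$ is principal and the chain is a link ending at $\tau'$, the coordinates of its vertices form the shortest $1$-path from $\tau_0$ to $\tau'$.
\item If $w$ is principal and the chain is a tail, the same holds with $\tau'=\lceil\tau_0\rceil$.
\item If there is no principal valuation, the vertices are the points with $\tau\in\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w=w_0,w_1,\dots$ be the consecutive vertices along the chain, on $\mc X_{\min}$ or on any model obtained from it by blowing up crossing points. Write $m_{w_i}=Nq_i$. Then $q_{i+1}=b_iq_i-q_{i-1}$ with $b_i\in\Z$. Put $a_0=m_ww(f)$. By \eqref{Eslope}, $a_1=(1+a_0q_1)/q_0$ is an integer. Define the other $a_i$ by the same recursion as the $q_i$. Then $a_{i+1}q_i-a_iq_{i+1}=1$. The $i$th edge has length $1/(N^2q_iq_{i+1})$, so $w_i$ has coordinate $a_i/q_i$. This proves the claim on multiplicities.

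On $\mc X_{\min}$ we have $b_i\ge2$. Hence $a_jq_i-a_iq_j\ge j-i$ for $j>i$, and the $1$-path is shortest. This proves (i). On a tail the $q_i$ decrease strictly to $1$. No integer lies strictly between consecutive terms of a $1$-path, so the last term is $\lceil\tau_0\rceil$. This proves (ii). On a cycle, the inequalities $2q_i\le q_{i-1}+q_{i+1}$ force all multiplicities of $\mc X_{\min}$ to equal $N$, which gives (iii).
\end{proof}

By \eqref{Edilation}, over a segment with key polynomial $\phi$ we have
\begin{equation}\label{Etau}
d\tau=\pm\frac{N^2}{d_\xi\deg\phi}\,d\lambda .
\end{equation}
This converts the coordinates $\tau$ into Mac Lane valuations.

\section{Construction of the minimal regular normal crossings model}\label{Sconstruction}

\subsection{Recognizing singular directions}

\begin{lemma}\label{Ltest}
Suppose that $\partial_\xi\wt>0$ for every direction $\xi$ at a vertex of $\Gamma$ that is not along $\Gamma$.
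\begin{enumerate}[\upshape(i)]
\item Each such $\xi$ is a tail direction, with $\chi(\xi)=\partial_\xi\wt$.
\item All principal valuations are vertices of $\Gamma$, and all cycles lie in $\Gamma$.
\item Let $\xi$ be a direction along $\Gamma$. If it lies on a cycle, then $\chi(\xi)\le0$. Otherwise
\[
\chi(\xi)=\partial_\xi\wt-\deg(\divi(dt)|_{U_\xi}),
\]
and the last term is obtained from \eqref{Eleg} by summing over the legs in $U_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ be as in (i), above the valuation $v$. It is a branch at a point $x$ of the normalization of the $\{v\}$-model. No branch at $x$ is along $\Gamma$, and $dt$ has no zero or pole in $U_x$. So $\chi(x)>0$, and $x$ has only one branch by Proposition~\ref{Pcriterion}. This proves (i). Part (ii) follows from (i), Lemma~\ref{Lblowup} and Proposition~\ref{Pconvex}. In (iii), $U_\xi$ has more than one branch exactly when $\xi$ lies on a cycle. Apply Proposition~\ref{Pcriterion} in that case, and \eqref{Echi} otherwise.
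\end{proof}

For Galois covers the test can be carried out on $\proj^1_K$, at any valuation.

\begin{lemma}\label{Lgalois}
Suppose $\nu$ is Galois. Let $\xi$ be a direction at $w$, above the direction $\zeta$ at $v$. Put
\[
\chi_\zeta=\partial_\xi\wt-\frac{d_\xi}{d}\deg\bigl(\divi(dt)|_{\nu^{-1}(U_\zeta)}\bigr).
\]
Then $\xi$ is a tail direction if and only if $\chi_\zeta>0$, and in that case $\chi(\xi)=\chi_\zeta$. In particular, $w$ is principal if and only if
\[
g_w>0\qquad\text{or}\qquad\sum_{\zeta\,:\,\chi_\zeta\ne m_w}d_w/d_\xi\ge3 .
\]
\end{lemma}

\begin{proof}
The Galois group permutes the $d/d_\xi$ directions above $\zeta$ transitively, and $d_w/d_\xi$ of them are at $w$. Let $\xi$ be a branch at the point $x$ of the normalization of the $\{v\}$-model, and let $x$ have $s$ branches. By symmetry, $\chi(x)=s\chi_\zeta$. If this is positive, then $s=1$ and $U_x=U_\xi$.

Conversely, let $\xi$ be a tail direction. The union $Z$ of the principal valuations and the cycles is Galois invariant. It is nonempty by Proposition~\ref{Pskeleton}, and disjoint from $U_\xi$ by Lemma~\ref{Lblowup}. Every valuation in $U_\xi$ is farther from $Z$ than $w$ is, so $U_\xi$ contains no conjugate of $w$. Hence $U_x=U_\xi$ and $s=1$.
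\end{proof}

\subsection{The algorithm}
Let $B_0$ be the set of minimal polynomials of the finite branch points, or $\{t\}$ if there are none. If $\xi$ is a direction at a point of $\Gamma$ but not along $\Gamma$, then it lies above a downward direction $[\phi]$ at some $v\in T$. To \emph{adjoin} $\xi$ is to add $\phi$ to $B$. This attaches to $T$ the path of the valuations $[v,\phi=\lambda]$.

\begin{algo}\label{Amain}\hfill
\begin{enumerate}[(1)]
\item (\textbf{Start from the branch locus}) Put $B=B_0$. Here and after each adjunction, find the vertices of $T(B)$ by Remark~\ref{Rcorners}, and the slopes of $\wt$ above them by Proposition~\ref{Pformula}.
\item (\textbf{Enlarge the tree}) As long as some vertex of $\Gamma$ has a direction $\xi$ not along $\Gamma$ with $\partial_\xi\wt\le0$, adjoin $\xi$.
\item (\textbf{Find the principal valuations}) Determine the singular directions and the principal valuations by Lemma~\ref{Ltest}, or by Lemma~\ref{Lgalois} if $\nu$ is Galois.
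\item (\textbf{Trace the links and tails}) From each principal valuation, follow the chain in each singular direction. Stop at a principal valuation, or at $\tau=\lceil\tau_0\rceil$ if the direction is a tail direction. Whenever the chain leaves $\Gamma$, adjoin the direction in which it leaves.
\item (\textbf{Read off the model}) Let $W_{\min}$ consist of the principal valuations and the points given by Proposition~\ref{Plinks}(i), (ii) and \eqref{Etau}. If there is no principal valuation, apply Proposition~\ref{Plinks}(iii) to the cycle instead. It consists of the points with two directions that are not tail directions. Let $V_{\min}$ be the set of restrictions of $W_{\min}$ to $K(t)$.
\end{enumerate}
\end{algo}

A polynomial adjoined at a point of $T(B_0)$ has \emph{depth} $1$. One adjoined at a new point of the path attached by a polynomial of depth $i$ has depth $i+1$.

\begin{prop}\label{Pdepth}
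Let $H$ be the reduced preimage of $\infty$ and the zeros of $B_0$, and put $M=6(2g-2+\deg H)$. Let $c$ be the largest value of $\delta$ above a vertex of $T(B_0)$. Then every adjoined polynomial has depth less than $2+M(c+1)$. If $\chara K=0<p$ and there are $b$ geometric branch points, then $M<6db$ and $c\le v_K(p)\log_pd$.
\end{prop}

\begin{proof}
Take an nc model on which the closure of $H$ and the special fiber together have normal crossings, and which is relatively minimal with this property. Let $\Sigma^+$ be its skeleton together with the legs leading to $H$. It contains $\Sigma_{\min}$.

Define twigs and $\epsilon$ as in the proof of Proposition~\ref{Pcriterion}, counting legs as edges. Let $\Sigma$ be obtained from $\Sigma^+$ by removing the twigs. A point of $H$ has degree equal to the multiplicity of the component it meets. So adjunction gives
\begin{equation}\label{Eglobal}
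\sum m_E\,\epsilon(E)=2g-2+\deg H=M/6>0 .
\end{equation}
Every point of $\nu^{-1}(T(B_0))$ lies on a path between two points of $H$, and hence in $\Sigma$.

\emph{Every adjoined direction lies along $\Sigma^+$.} In Step (4) this holds because $\Sigma_{\min}\subset\Sigma^+$. In Step (2), suppose that the downward direction $\xi$ at $w$ is not along $\Sigma^+$. If $w\in\Sigma^+$, then $\partial_\xi\wt=m_w$ by Lemma~\ref{Lweight}(iii). If $w\notin\Sigma^+$, follow an upward path from $w$ to a point of $H$. It must begin in the direction of $\Sigma^+$, so $\xi$ points away from $\Sigma^+$. By Lemma~\ref{Lblowup}, $\partial_\xi\wt=\chi(\xi)>0$. In neither case is $\xi$ adjoined.

\emph{Every direction $\xi$ along $\Sigma^+$ has $N_\xi\le M$.} By \eqref{Eglobal}, a component with $\epsilon>0$ has multiplicity at most $M$. The number $N_\xi$ is constant along a maximal chain of rational vertices of valence two, and divides the multiplicities at its ends. Each such chain in $\Sigma$ has an end with $\epsilon>0$, since otherwise it would be all of $\Sigma$, contradicting \eqref{Eglobal}. It remains to treat a twig attached to a fork $E$. The two twigs at $E$ are single curves of multiplicity $m_E/2$. So $m_E$ divides the multiplicity of the third neighbor of $E$, and equals $N_\xi$ for the chain in $\Sigma$ leaving $E$. Thus $m_E\le M$.

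\emph{The weight is bounded.} Let $D$ be a component of the complement of $T(B_0)$, attached at a vertex $v^1$. On $\Sigma\cap\nu^{-1}(D)$, the function $\wt$ is affine on edges. By Lemma~\ref{Lweight}(ii), its outgoing slopes along $\Sigma$ at a vertex $E$ add up to $m_E\,\epsilon(E)\ge0$. By the maximum principle, it is bounded there by its largest value above $v^1$, which is at most $\wt(v^1)+c$. A twig whose free end has multiplicity $N$ has slope $N$, and length less than $N^{-2}\sum_{j\ge1}\frac1{j(j+1)}=N^{-2}$. So $\wt$ increases by less than $1$ along it. Since $\delta\ge0$, we obtain
\begin{equation}\label{Etube}
\wt(v)<\wt(v^1)+c+1\qquad\text{for } v\in D\cap\nu(\Sigma^+).
\end{equation}

Now let $\phi^1,\dots,\phi^j$ be adjoined successively at $v^1,\dots,v^j$, with $v^1\in T(B_0)$ and $v^{i+1}=[v^i,\phi^i=\lambda^i]$. By Proposition~\ref{Pconvex}, $v^1$ is a vertex of $T(B_0)$. For $i\ge2$, the direction $[\phi^i]$ differs from $[\phi^{i-1}]$, so $\deg\phi^i=e_{v^i}$. This degree divides the multiplicities along the new path. It therefore divides $N_\xi$ for the adjoined direction $\xi$, and $e_{v^i}\le M$. For $2\le i<j$, Lemma~\ref{Lline} gives
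\[
\wt(v^{i+1})-\wt(v^i)=\lambda^i-v^i(\phi^i).
\]
This is a positive multiple of $1/e_{v^{i+1}}$, because $e_{v^i}$ divides $e_{v^{i+1}}$. So it is at least $1/M$, and \eqref{Etube} gives $j-2<M(c+1)$.

In characteristic zero, the Riemann--Hurwitz formula gives $2g-2+\deg H\le d(b-1)$. The bound on $c$ comes from Proposition~\ref{Pformula}.
\end{proof}

\begin{theorem}\label{Tfinal}
Algorithm~\ref{Amain} terminates, and $\mc X_{\min}$ is the $W_{\min}$-model of $X$. Its dual graph is the union of the principal valuations and the chains traced in Step (4), or the cycle in Step (5). If $\nu$ is Galois, then $\mc X_{\min}$ is the normalization in $K(X)$ of the $V_{\min}$-model of $\proj^1_K$.
\end{theorem}

\begin{proof}
The tree $T(B_0)$ and each attached path have finitely many vertices. Directions are adjoined only above these, by Proposition~\ref{Pconvex}, and only finitely many at each, by Lemma~\ref{Lweight}(ii). Since the depth is bounded, there are finitely many adjunctions.

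After Step (2), the hypothesis of Lemma~\ref{Ltest} holds. So Step (3) finds all principal valuations, and the singular directions at all vertices of $\Gamma$. A chain that leaves $\Gamma$ enters $U_\xi$ for a tail direction $\xi$. This is a tree in which $dt$ has no zero or pole, so $\chi=\partial\wt$ for the forward directions there. Step (4) can therefore always determine how the chain continues. By Proposition~\ref{Pskeleton}, the principal valuations and these chains, or else the cycle, make up $\Sigma_{\min}$. By Proposition~\ref{Plinks}, its vertex set is $W_{\min}$.

If $\nu$ is Galois, $W_{\min}$ is Galois invariant, because $\mc X_{\min}$ is unique. It thus consists of all extensions of the valuations in $V_{\min}$. These are the components of the normalization of the $V_{\min}$-model.
\end{proof}

\section{Tame covers and covers of degree $p$}\label{Sspecial}

\subsection{Tame covers}

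\begin{prop}\label{Ptame}
Suppose the Galois closure of $\nu$ has degree prime to $p$. Then there are no corners, and Step (2) adjoins nothing. Step (4) adjoins only last key polynomials $\phi_n$ of vertices of $T(B_0)$. If $\nu$ is Galois, with ramification indices $e_P$, then
\begin{equation}\label{Etame}
\chi_\zeta=d_\xi\Bigl(\chi(\zeta)-\sum_{P\in U_\zeta}(1-1/e_P)\deg P\Bigr),
\end{equation}
where $\chi([\phi])=\deg\phi$, and $\chi(\zeta)=2-\deg\phi_n$ for the upward direction.
\end{prop}

\begin{proof}
All $d_w$ are prime to $p$, so $\delta=0$ by Proposition~\ref{Pformula}. Then $\Lambda(\lambda)=d\wt(v_\lambda)$ is affine by Lemma~\ref{Lline}. A direction $\xi$ above $[\phi]$ has slope $d_\xi\deg\phi>0$. If it is not along $\Gamma$ and $\deg\phi=e_v$, this slope is at least $m_w$, so $\xi$ is regular. A chain can therefore leave $\Gamma$ only above $[\phi_n]$. The path then attached has no further vertices, so the chain stays above it. Formula \eqref{Etame} is Lemma~\ref{Lgalois} with $\partial_\xi\wt=d_\xi\,\partial_\zeta\wt$.
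\end{proof}

\subsection{Covers of degree $p$}
Suppose $\chara K=0<p$ and $F=z^p-f$. Let $v$ be a Mac Lane valuation. Let $h\in K(t)$ be such that $r=f-h^p$ satisfies
\[
0\le v(r/f)<\frac{p}{p-1}\,v_K(p),
\]
and such that one of the following holds.
\begin{enumerate}[(a)]
\item $p\nmid e_vv(r)$. In this case put $o_\zeta=0$ for all $\zeta$.
\item $r=a^pr_0$ with $v(r_0)=0$ and $\bar r_0\notin k(u)^p$. In this case put $o_\zeta=1+\ord_\zeta(d\bar r_0/\bar r_0)$.
\end{enumerate}
One looks for $h$ by successively removing leading terms of $r$ that are $p$th powers.

\begin{prop}\label{Pdegp}
In this situation $v$ has a unique extension $w$, and each direction $\zeta$ has a unique lift $\xi$. We have $m_w=pe_v$ in case (a), and $m_w=e_v$ in case (b). Moreover,
\[
\delta(w)=v_K(p)-\tfrac{p-1}{p}\,v(r/f),\qquad
\partial_\xi\wt=p\,\partial_\zeta\wt-(p-1)\bigl(\partial_\zeta(r/f)+e_vo_\zeta\bigr).
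\]
\end{prop}

\begin{proof}
Put $\psi=z-h$. The Newton polygon of $(\psi+h)^p-f$ shows that $\psi^p$ and $r$ have the same leading term. So $w$ is totally ramified over $v$ in case (a). In case (b), $k(C_w)=k(u)(y)$ with $y=\overline{\psi/a}$ and $y^p=\bar r_0$. In both cases $d_\xi=p$, $\Psi_w=\psi^{p-1}$ and $\theta_w=\psi^{p-1}/(pz^{p-1})$. This gives $\delta(w)$, and
\[
\partial_\xi\Theta_w=p\,\partial_\zeta(\phi_n/\Phi_v)-(p-1)\,\partial_\zeta(r/f).
\]
Let $\iota=1+\ord_\zeta(du/u)$. By Lemma~\ref{Lline}, $\partial_\zeta\wt=\partial_\zeta(\phi_n/\Phi_v)+e_v\iota$. In case (a), $\omega_w=du/u$. In case (b), $c_w=y^{p-1}$ and
\[
\omega_w=\frac{dy}{y}\cdot\frac{du/u}{d\bar r_0/\bar r_0},
\]
where the last quotient is taken in $k(u)$. Since $\ord_\xi(dy/y)=\ord_\zeta(d\bar r_0/\bar r_0)$, we get $1+\ord_\xi\omega_w=o_\zeta+p(\iota-o_\zeta)$. Now apply Proposition~\ref{Pformula}.
\end{proof}

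\begin{prop}\label{Pnopoly}
Suppose $\chara K=0$ and $v_K(p)\ge2$. Let $n\ge2p$, and let $\mc L\in K[a_0,\dots,a_n,t]$ be nonzero. There is a squarefree $f=\sum a_it^i\in K[t]$ of degree $n$, with $\mc L(f,t)\neq0$, such that some principal valuation of $z^p=f$ does not lie above the tree spanned by $\infty$ and the roots of $\mc L(f,t)$.
\end{prop}

\begin{proof}
We may multiply $\mc L$ by $a_n$, by the discriminant of $f$, and by $f(t)$. Substitute $a_i=y_i$ for $p\mid i$, and $a_i=\pi^2y_i$ otherwise. Scale the result so that it has coefficients in $\mc O_K$ and nonzero reduction $\bar{\mc L}(y,t)$. Choose $y_i\in\mc O_K$ with $\bar{\mc L}(\bar y,t)\ne0$, and with $y_i=b_i^p$ for $p\mid i$. Choose $\alpha,\beta\in\mc O_K$ whose residues are distinct and are not roots of $\bar{\mc L}(\bar y,t)$. Put
\[
f=\sum_{p\mid i}b_i^pt^i+\pi(t^p-\alpha^p)(t^p-\beta^p)+\pi^2\sum_{p\nmid i}y_it^i,\qquad h=\sum_{p\mid i}b_it^{i/p}.
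\]
The middle term of $f$ does not change the residues $\bar y_i$. So $\mc L(f,t)$ is nonzero and has no root in the residue discs of $\alpha$ and $\beta$. In particular, $f$ is squarefree of degree $n$ and has no root in these discs. Also $\bar f\ne0$, since it divides $\bar{\mc L}(\bar y,t)$.

Because $v_K(p)\ge2$, we have $f-h^p\equiv\pi(t-\alpha)^p(t-\beta)^p\pmod{\pi^2}$. So case (a) of Proposition~\ref{Pdegp} holds at the Gauss valuation. The directions $\xi_\alpha,\xi_\beta$ at its extension $w$ above the two discs have $\chi=p-(p-1)p\le0$. Neither is a tail direction, so $w\in\Sigma_{\min}$ by Lemma~\ref{Lblowup}(ii). The chain in $\Sigma_{\min}$ beginning with $\xi_\alpha$ has no free end. It cannot return to $w$, since $\xi_\alpha$ is the only direction above its disc. It therefore ends at a principal valuation above the disc of $\alpha$, which is disjoint from the tree.
\end{proof}

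\section{Examples}\label{Sexamples}

\begin{example}
Let $p\ne5$, and consider $z^5=(t-1)^2(t^3-\pi^2)$, the running example of \cite{OS}. Above $[v_1(t)=2/3]$ there is one valuation, with $m_w=15$ and all $d_\xi=5$. For the upward direction, $[t]$ and $[t^3-\pi^2]$, formula \eqref{Etame} gives $\chi_\zeta=1$, $5$ and $3$. These three tails make up the whole model. In Proposition~\ref{Plinks} we may use the functions $t/z^2$, $t$ and $z$. The $1$-paths are
\[
-\tfrac2{15}<-\tfrac18<0,\qquad \tfrac{10}3<\tfrac72<4,\qquad \tfrac65<\tfrac54<\tfrac43<\tfrac32<2 .
\]
The tails have multiplicities $(8,1)$, $(10,5)$ and $(12,9,6,3)$, as found in \cite{OS}.
\end{example}

\begin{example}
Let $K=\widehat{\Q_2^{\mathrm{ur}}}$, and let $X$ be the genus $2$ curve $z^2=f=(t^2-2)^3+4$. Write $v_\lambda=[v_1(t)=\lambda]$ and $v'_\mu=[v_1(t)=1/2,\,v_2(t^2-2)=\mu]$. The tree $T(B_0)$ runs through the $v_\lambda$ with $\lambda\le1/3$, and then continues in the direction $[t^3+2]$. For $-1/2<\lambda\le1/2$, Proposition~\ref{Pdegp} applies with
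\[
h=t^3+2,\qquad r=-6t^4-4t^3+12t^2-8 .
\]
It gives $\delta=\lambda+1/2$ for $\lambda\le1/3$, and there is a corner at $v_{-1/2}$.

At $v_{1/3}$ we have $m_w=6$. The direction $[t^3+2]$ has $\chi_\zeta=12-6=6$, so it is regular and contains no component of $\mc X_{\min}$. The direction $[t]$ has slope $2-4=-2$, so we adjoin $t$.

The new path has a corner at $v_{1/2}$. There $r=(2t)^2r_0$ with $\bar r_0=u+1+u^{-1}$, where $u=\overline{t^2/2}$. The form $d\bar r_0/\bar r_0$ has a double zero at $u=1$, which gives slope $4-6=-2$. So we adjoin $t^2-2$, at depth $2$. On this path $h=2$ gives $\delta=2-3\mu/2$, up to the corner $v'_{4/3}$.

At $v_{-1/2}$ and $v'_{4/3}$, the residue curves are the reductions of
\[
y^2+y=\frac1{2t^2}\qquad\text{and}\qquad y^2+y=\frac{(t^2-2)^3}{16},
\]
with multiplicities $2$ and $6$. Each has two singular tail directions and one direction that is not a tail direction. These are the principal valuations.

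The link between them has $N=2$. Its coordinate is $\tau=2\lambda$ and then $\tau=\mu$, so its vertices come from the $1$-path $-1<0<1<4/3$. The tails come from $1/2<1$ with $\tau=-\lambda$, and from $8/3<3$ with $\tau=2\mu$. Hence
\[
V_{\min}=\{v_{-1},\ v_{-1/2},\ v_0,\ v_{1/2},\ v'_{4/3},\ v'_{3/2}\}.
\]
The special fiber of $\mc X_{\min}$ is a chain of rational curves of multiplicities $2,2,2,6$. Two curves of multiplicity $1$ meet the first member, and two of multiplicity $2$ meet the last. As a check, $\sum m_E(\val E-2)=2+6-2-4=2=2g-2$.
\end{example}

\end{document}
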